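\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newenvironment{pf}[1][Proof]{\par\noindent\textit{#1:} }{\hfill$\Box$\par\medskip}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1.}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\Cov}{Cov}

\title{\large\textbf{SHARP MIXING RATES FOR CONCENTRATION AND EQUIPARTITION OF INFORMATION ON REGULAR TREES}}
\author{Claude}
\date{Autonomous unpublished manuscript}

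\begin{document}
\maketitle

\begin{quote}\small
\textsc{Abstract}. We consider $\psi$-mixing finite state processes on the $d$-regular tree. For exponential rates above $\log(d-1)$ we show that the information function of every finite set is exponentially concentrated around its entropy, without any invariance assumption. This threshold is optimal, and so is the exponent of the fluctuations. For automorphism invariant processes we determine exactly which decay of the $\psi$-coefficient forces almost sure equipartition along spheres of even radius: every exponential rate does, and no subexponential rate does.
\end{quote}

\section{Introduction}

\head{Background} Let $T$ be the regular tree of degree $d\ge3$ with vertex set $S$, and put $q:=d-1$. We write $S_n$ and $B_n$ for the sphere and the ball of radius $n$ around a root $o$, and $\Aut_0(T)$ for the group of parity preserving automorphisms. A \textit{process} is a family $(\alpha_s)_{s\in S}$ of random variables on a probability space $(\Omega,\mu)$ with values in a finite set $E$. For finite $F\subseteq S$ let $\alpha_F:=(\alpha_s)_{s\in F}$. Its \textit{information function} and its \textit{entropy} are
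\[I_F(\omega):=-\log\mu\big(\alpha_F=\alpha_F(\omega)\big),\qquad H_F:=\E I_F.\]
Equipartition along a sequence $(F_n)$ means that $I_{F_n}/|F_n|$ tends to a constant.

On trees this question goes back to Berger and Ye \cite{BY90,YB96}, who obtained entropy rates and equipartition in probability for ergodic $\Aut_0(T)$-invariant processes. Almost sure results were then found for Markov chains, see e.g.\ \cite{Ya03}, and by Nevo and Pogorzelski \cite{NP17,NP23} along random horospheres and geodesics of free groups.

The closest earlier work is that of Pogorzelski and Zimmermann \cite{PZ25}. It uses the coefficient
\[\psi(U,V):=\max_{a,a'}\left|\frac{\mu(\alpha_U=a,\ \alpha_V=a')}{\mu(\alpha_U=a)\,\mu(\alpha_V=a')}-1\right|,\]
where $a,a'$ range over values of positive probability. Let us call a non-increasing function $\rho\colon\N\to(0,\infty)$ a \textit{profile}. A process is \textit{$\psi$-mixing with profile $\rho$} if
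\[\psi(U,V)\le |U|\,|V|\,\rho(\dist(U,V))\]
for all disjoint non-empty finite sets $U,V$ for which the right side is at most $1$. If $\rho(r)=C\e^{-\lambda r}$, we speak of \textit{rate} $\lambda$. Theorem 1.2 of \cite{PZ25} states that $I_{S_{2n}}/|S_{2n}|$ converges to a constant, in $L^1$ and almost surely, if the process is $\Aut_0(T)$-invariant and $\psi$-mixing with rate $\lambda>2\log q$.

\head{Main results} We improve this theorem in two directions. The first result removes the invariance assumption, replaces spheres by arbitrary finite sets, and is quantitative.

\begin{theorem}\label{main1}
\begin{enumerate}[(i)]
\item Let $\lambda>\log q$, $\lambda\ne2\log q$, and put $p:=\min\{2,\lambda/\log q\}$. Every process that is $\psi$-mixing with profile $C\e^{-\lambda r}$ satisfies
\[\mu\big(|I_F-H_F|\ge\eps|F|\big)\le2\exp\big(-c\,\eps^{p/(p-1)}|F|\big)\]
for all finite $F\subseteq S$ and $0<\eps\le1$. Here $c>0$ depends only on $d,|E|,C,\lambda$.
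\item For every $\lambda\ge\log q$ there are a two-state process that is $\psi$-mixing with rate $\lambda$, a constant $c>0$, and finite sets $F_n$ with $|F_n|\to\infty$ such that
\[|I_{F_n}-H_{F_n}|\ge c\,|F_n|^{(\log q)/\lambda}\]
almost surely for all $n$. For $\lambda=\log q$ one can take $F_n=S_n$.
\end{enumerate}
\end{theorem}

For $\lambda=2\log q$, lowering $\lambda$ gives (i) with every $p\in(1,2)$. So for all $\lambda>\log q$ we have $(I_{F_n}-H_{F_n})/|F_n|\to0$ in $L^1$ and almost surely along \emph{every} sequence with $|F_n|/\log n\to\infty$. By (ii) this fails at $\lambda=\log q$, even in probability. Part (ii) also excludes any $p>\lambda/\log q$, and the central limit theorem for biased coins excludes $p>2$. The examples in (ii) are not invariant, and we do not decide whether invariance would extend the range in (i).

For invariant processes and spheres, our second result describes the admissible profiles completely.

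\begin{theorem}\label{main2}
Let $\rho$ be a profile.
\begin{enumerate}[(i)]
\item Suppose that
\begin{equation}\label{exp}
\liminf_{r\to\infty}\frac{\log\rho(r)}{r}<0.
\end{equation}
Then for every $\Aut_0(T)$-invariant process that is $\psi$-mixing with profile $\rho$, the sequence $I_{S_{2n}}/|S_{2n}|$ converges to a constant in $L^1$ and almost surely.
\item If \eqref{exp} fails, there is a mixing $\Aut(T)$-invariant process that is $\psi$-mixing with profile $\rho$ and for which $I_{S_{2n}}/|S_{2n}|$ diverges almost surely. Its state space depends only on $d$.
\end{enumerate}
\end{theorem}

Thus the theorem of Pogorzelski and Zimmermann holds in the whole range $\lambda>0$, but is false for a profile such as $\exp(-r/\log(r+2))$. By Lemma \ref{ising} below, the new range includes the free Ising measure at every positive temperature.

\head{Method of proof} The idea of using $\psi$-mixing to split the information function over distant blocks is taken from \cite{PZ25}. We do not use the boundary or the entropy theory of amenable groups. For Theorem \ref{main1}, we cut a set of size $N$ into two nearly independent parts by deleting about $N^{(\log q)/\lambda}$ points. This gives a recursion for the Laplace transform of $I_F$.

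For Theorem \ref{main2}(i), a telescoping argument shows that the information shared by the branches of a sphere, divided by the size of the sphere, is summable over the radii. These errors are propagated by the non-backtracking Markov operator, familiar from Bufetov's work on spherical averages \cite{Bu02}. Condition \eqref{exp} gives this operator a spectral gap.

For Theorem \ref{main2}(ii), every vertex selects infinitely many radii and tries to impose linear constraints on the corresponding spheres. The radii are arranged so that a typical sphere is hardly affected. Here we adapt the time delays of Ornstein \cite{Or68}, which Tao \cite{Ta15} transferred to free groups. The constraints come from error correcting codes and cannot be seen on small sets. This is the source of the fast mixing.

\head{Organization of the paper} Section 2 collects notation and elementary facts. Theorem \ref{main1} is proved in Section 3, and the two parts of Theorem \ref{main2} in Sections 4 and 5.

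\section{Preliminaries}

\head{Trees} We write $|x|:=\dist(o,x)$, and $x\sim y$ for adjacency. For $n\geq1$ we have $|S_n|=dq^{n-1}$ and $|B_n|\le2|S_n|$. For a directed edge $e=(e^-,e^+)$ let $\bar e$ be its reverse, and let $T(e)$ be the set of vertices closer to $e^+$ than to $e^-$. The edge \textit{points away from} $z$ if $z\notin T(e)$. Put
\[L_m(e):=\{v\in T(e)\colon\dist(e^+,v)=m\},\qquad K_m(e):=L_0(e)\cup\dots\cup L_m(e).\]
Let $D_j(e)$ be the set of the $q^j$ edges $f$ that point away from $e^-$ and have $f^+\in L_j(e)$. Then $L_m(e)$ has $q^m$ elements and, for $j\le m$, is the disjoint union of the sets $L_{m-j}(f)$ with $f\in D_j(e)$. The group $\Aut_0(T)$ has two orbits on directed edges, distinguished by the parity of $|e^-|$.

\head{Information} Put $b:=\log|E|$. For disjoint finite sets $F,Z$, counting the values of $\alpha_Z$ gives
\begin{equation}\label{cond}
I_{F\cup Z}\ge I_F,\qquad \E\big[\exp(I_{F\cup Z}-I_F)\mid\alpha_F\big]\le\e^{b|Z|}.
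\end{equation}
By Markov's inequality,
\begin{equation}\label{tail}
\mu\big(I_{F\cup Z}-I_F>b|Z|+t\big)\le\e^{-t}.
\end{equation}
The case $F=\emptyset$ shows that the variables $I_Z/|Z|$ are uniformly integrable. If $Y$ is a function of $\alpha_U$ and $Y'$ a function of $\alpha_V$, then
\begin{equation}\label{cov}
|\Cov(Y,Y')|\le\psi(U,V)\,\|Y\|_1\|Y'\|_1.
\end{equation}
For disjoint finite sets $F_1,\dots,F_k$ with union $F$ we put
\[\Delta(F_1,\dots,F_k):=\sum_iI_{F_i}-I_F,\qquad\TC(F_1,\dots,F_k):=\E\Delta(F_1,\dots,F_k).\]
The \textit{total correlation} $\TC$ is the relative entropy of the joint law with respect to the product of its marginals. So it is non-negative, and it does not increase when the $F_i$ are replaced by subsets.

\begin{lemma}\label{delta}
We have $\|\Delta\|_1\le\TC+2$ and $\|\Delta\|_2\le\sqrt{b|F|(\TC+1)}+\sqrt2\,(k+1)$.
\end{lemma}
\begin{pf}
Since $\E\e^{-\Delta}\le1$, we have $\mu(\Delta^->t)\le\e^{-t}$. Hence $\E\Delta^-\le1$, $\|\Delta^-\|_2\le\sqrt2$ and $\E\Delta^+\le\TC+1$. Moreover,
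\[\Delta^+\le\min\{\Delta^+,b|F|\}+\sum_i(I_{F_i}-b|F_i|)^+.\]
The minimum has second moment at most $b|F|\,\E\Delta^+$. By \eqref{tail}, each of the other terms has $L^2$-norm at most $\sqrt2$.
\end{pf}

\head{Linear codes} Let $\F$ be a field with $Q$ elements. A \textit{word} is a finitely supported function $w\colon S\to\F$, and its \textit{weight} is $|\supp w|$. For a linear space $W$ of words, let $W_F$ be the subspace of words supported in $F$. Let $\nu_W$ be the Haar probability measure of the compact group
\[W^\perp:=\Big\{\omega\in\F^S\colon\sum_sw(s)\omega(s)=0\text{ for all }w\in W\Big\}.\]
For finite $F$, every linear functional on $\F^F$ that vanishes on $W_F$ extends to a functional on all words that vanishes on $W$. So the marginal of $\nu_W$ on $F$ is uniform on the annihilator of $W_F$ in $\F^F$. In particular, the coordinates in disjoint finite sets $U$ and $V$ are independent if $W_{U\cup V}=W_U\oplus W_V$.

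We use the Gilbert--Varshamov bound \cite{MS77} in the following form. There is a subspace $\mathcal C\subseteq\F^a$ whose non-zero elements have weight greater than $\delta a$ and which satisfies
\begin{equation}\label{GV}
|\mathcal C|\cdot\big|\{w\in\F^a\colon|\supp w|\le\delta a\}\big|\ge Q^a.
\end{equation}
Indeed, if $\mathcal C$ is maximal with the first property, each of its cosets contains an element of weight at most $\delta a$.

\section{Concentration on arbitrary finite sets}

In this section we prove Theorem \ref{main1}. For a real random variable $Y$ with finitely many values put $\Lambda(Y):=\log\E\e^{Y-\E Y}\ge0$. The first lemma uses Pinsker's inequality and Hoeffding's lemma, see \cite{BLM13}.

\begin{lemma}\label{laplace}
\begin{enumerate}[(i)]
\item If $Y\ge0$ and $\E\e^Y\le\e^s$ with $s\ge1$, then $\Lambda(tY)\le\min\{|t|s,3t^2s^2\}$ for $|t|\le1$.
\item If $R$ takes values in an interval of length $s$, then for all $Y$ and $0<\eps\le1$,
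\[\Lambda(Y+R)\le\Lambda(Y)+\min\{s,\ \eps\Lambda(Y)+s^2/\eps\}.\]
\item If $Y$ is a function of $\alpha_U$ and $Y'$ a function of $\alpha_V$, then
\[\Lambda(Y+Y')\le\Lambda(Y)+\Lambda(Y')+\psi(U,V)\min\{1,\ \Lambda(Y)+\Lambda(Y')\}.\]
\end{enumerate}
\end{lemma}
\begin{pf}
(i) Jensen's inequality gives $\E Y\le s$, and $\E\e^{tY}\le\e^{ts}$ for $0\le t\le1$. Since $Y\ge0$, the bound $|t|s$ follows for both signs of $t$. It implies the second bound if $|t|s>1$. Otherwise the exponential series gives
\[\Lambda(tY)\le\E(\e^{tY}-1-tY)\le t^2s^2\,\E\e^{Y/s}\le3t^2s^2.\]

(ii) Let $\varphi:=\e^Y/\E\e^Y$. The relative entropy of $\mu$ with respect to $\varphi\mu$ equals $\Lambda(Y)$, so Pinsker's inequality gives $\|\varphi-1\|_1\le\sqrt{2\Lambda(Y)}$. Now
\[\Lambda(Y+R)-\Lambda(Y)=\log\E\big[\varphi\,\e^{R-\E R}\big].\]
This is at most $s$. By Hoeffding's lemma for the measure $\varphi\mu$, it is also at most
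\[\E[(\varphi-1)R]+\frac{s^2}8\le\frac s2\sqrt{2\Lambda(Y)}+\frac{s^2}8\le\eps\Lambda(Y)+\frac{s^2}{\eps}.\]

(iii) Define $\varphi'$ from $Y'$ in the same way. Then
\[\Lambda(Y+Y')-\Lambda(Y)-\Lambda(Y')=\log\E[\varphi\varphi']\le\Cov(\varphi,\varphi').\]
Apply \eqref{cov} once to $\varphi,\varphi'$ and once to $\varphi-1,\varphi'-1$. In the second case use $\|\varphi-1\|_1\|\varphi'-1\|_1\le2\sqrt{\Lambda(Y)\Lambda(Y')}\le\Lambda(Y)+\Lambda(Y')$.
\end{pf}

Now let the process be $\psi$-mixing with profile $C\e^{-\lambda r}$, where we may assume $C\ge1$. Put $\theta:=(\log q)/\lambda$ and $\beta:=1-1/(2d)$. The constants $C_1,C_2,\dots$ in this section depend only on $d,|E|,C,\lambda$.

\begin{lemma}\label{cut}
Let $|F|=N\ge2$ and $0<\eps\le1/2$. There is a partition of $F$ into possibly empty sets $U,V,Z$ with
\[|U|,|V|\le\beta N,\qquad|Z|\le C_1\eps^{-1/2}N^\theta,\qquad\psi(U,V)\le\eps.\]
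\end{lemma}
\begin{pf}
Let $x$ minimize $\sum_{v\in F}\dist(x,v)$. Each component of $T\setminus\{x\}$ contains at most $N/2$ points of $F$, and one of them contains at least $(N-1)/d\ge N/(2d)$. So some edge has at most $\beta N$ points of $F$ on either side. Put $r:=\lceil(2\lambda)^{-1}\log(CN^2/\eps)\rceil$. Let $Z$ consist of the points of $F$ at distance less than $r$ from an endpoint of this edge, and let $U,V$ consist of the remaining points on the two sides. Then $|Z|\le2q^r\le2q(CN^2/\eps)^{\theta/2}$ and $\psi(U,V)\le CN^2\e^{-2\lambda r}\le\eps$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{main1}(i)]
Fix $0<|t|\le1$ and write $\Lambda_F:=\Lambda(tI_F)$. We claim that
\[k(F):=\frac{\Lambda_F}{|t|^p\,|F|}\qquad(\text{with }k(\emptyset):=0)\]
is bounded by a constant $K\ge1$ depending only on $d,|E|,C,\lambda$. The theorem then follows from Markov's inequality with $t=\pm(\eps/(2K))^{1/(p-1)}$.

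For singletons, \eqref{cond} and Lemma \ref{laplace}(i) give $\Lambda_F\le3(b+1)^2t^2$. For $|F|=N\ge2$ and $0<\eps\le1/2$, take $U,V,Z$ from Lemma \ref{cut} and define $R$ by
\[\E[I_F\mid\alpha_{U\cup V}]=I_U+I_V+R.\]
We have $-\log\frac32\le I_{U\cup V}-I_U-I_V\le\log2$. Together with \eqref{cond}, this shows that $R$ takes values in an interval of length $s:=b|Z|+2$. Applying Lemma \ref{laplace}(i) to $I_F-I_{U\cup V}$, conditionally on $\alpha_{U\cup V}$, we get
\[\Lambda_F\le\Lambda\big(t(I_U+I_V+R)\big)+\min\{|t|s,3t^2s^2\}.\]
Parts (ii) and (iii) of the lemma now give
\begin{align}
\Lambda_F&\le(1+\eps)^2(\Lambda_U+\Lambda_V)+C_2\,\eps^{-2}t^2N^{2\theta},\label{rec1}\\
\Lambda_F&\le\Lambda_U+\Lambda_V+C_2(1+|t|N^\theta)\qquad\text{if }\eps=1/2.\label{rec2}
\end{align}

Suppose first that $\theta<1/2$, so that $p=2$. Put $\gamma:=(1-2\theta)/3$ and $\eps:=N^{-\gamma}/2$. Then \eqref{rec1} yields
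\[1+k(F)\le\exp(C_3N^{-\gamma})\big(1+\max\{k(U),k(V)\}\big).\]
We iterate until at most one point is left. Each size is at most $\beta$ times the previous one, so the terms $N^{-\gamma}$ sum to at most $1/(1-\beta^\gamma)$. This proves the claim.

Suppose next that $1/2<\theta<1$, so that $p=1/\theta$. Fix $\eps$ with $(1+\eps)^2\beta^{2\theta-1}<1$. Since $|U|^{2\theta}+|V|^{2\theta}\le\beta^{2\theta-1}N^{2\theta}$, induction with \eqref{rec1} gives $\Lambda_F\le C_4t^2N^{2\theta}$. Put $M:=|t|^{-p}$. For $N\le M$ we obtain $k(F)\le C_4(N/M)^{2\theta-1}\le C_4$. For $N>M$, inequality \eqref{rec2} gives
\[k(F)\le\max\{k(U),k(V)\}+2C_2(M/N)^{1-\theta}.\]
We iterate until the size is at most $M$. The added terms sum to at most $2C_2/(1-\beta^{1-\theta})$, which proves the claim.
\end{pf}

\begin{pf}[Proof of Theorem \ref{main1}(ii)]
Let $h_2$ be the binary entropy function in bits, and choose $0<\delta<1/2$ with $\sum_{i\ge1}h_2(\delta q^{-i})\le1/2$. Fix $r\ge1$. For $1\le i\le r$, a \textit{cell of depth $i$} is the set of the $q^{r-i}$ descendants in $S_r$ of a vertex of $S_i$. By \eqref{GV}, each such cell carries a binary linear code of codimension at most $h_2(\delta q^{-i})q^{r-i}$ whose non-zero elements have weight greater than $\delta q^{r-2i}$. Let $\mathcal C$ be the space of binary words on $S_r$ whose restriction to every cell lies in the code of that cell. Then $k:=\dim\mathcal C\ge|S_r|/2$.

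Put $\ell:=\lceil(\e^\lambda/q)^r\rceil$. For each $v\in S_r$ choose a path of $\ell$ vertices that starts at $v$ and leads away from $o$. The union $F$ of these paths has at most $3\e^{\lambda r}$ points. Extending the elements of $\mathcal C$ constantly along the paths gives a space $W$ of words on $F$. Let the law of $\alpha_F$ be the average of the uniform law and the marginal of $\nu_W$. Then $I_F$ takes two values. They differ by $\log(1+2^k)$, and each has probability at least $1/4$. Hence
\[|I_F-H_F|\ge\tfrac14k\log2\ge c|F|^{(\log q)/\lambda}.\]

Let $U,V\subseteq F$ be at distance $D\ge1$, and suppose that $\alpha_U$ and $\alpha_V$ are dependent. We claim that
\begin{equation}\label{dep}
|U|\,|V|\ge c'\e^{\lambda D}
\end{equation}
with $c'>0$ independent of $r$. We may assume $D\ge2$. If $W_{U\cup V}$ were equal to $W_U$, then $\alpha_V$ would be uniform and independent of $\alpha_U$. The same holds with $U$ and $V$ exchanged. A vector space is not the union of two proper subspaces, so some $w\in W_{U\cup V}$ has support meeting both $U$ and $V$. Each path in this support lies entirely in $U$ or entirely in $V$. In particular $D\le2r$.

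Put $j:=\lfloor(D-1)/2\rfloor\le r-1$. Cells of depth $r-j$ have diameter less than $D$, so none of them meets both $U$ and $V$. Thus $|U|$ and $|V|$ are both at least $\ell\delta q^{2j-r}$. Looking at cells of depth $1$, we see that the larger one is at least $\ell\delta q^{r-2}/2$. Since $\ell^2\ge(\e^\lambda/q)^D$, we get
\[|U|\,|V|\ge\tfrac12\delta^2\ell^2q^{D-4}\ge\tfrac12\delta^2q^{-4}\e^{\lambda D},\]
which is \eqref{dep}.

Finally, choose infinitely many radii $r$ for which the sets $F$ are disjoint. If $\lambda=\log q$, then $F=S_r$ and we take all radii. Use the above laws independently on these sets, and independent fair bits elsewhere. Suppose that $|U||V|<c'\e^{\lambda\dist(U,V)}$. Applying \eqref{dep} to the traces of $U$ and $V$ on each of the sets $F$ gives $\psi(U,V)=0$. So the process is $\psi$-mixing with profile $(2/c')\e^{-\lambda r}$.
\end{pf}

\section{Exponential mixing and equipartition along spheres}

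The aim of this section is the following theorem, which contains Theorem \ref{main2}(i). Its statement on mean convergence is in the spirit of \cite{BY90,YB96} and will be used in Section 5.

\begin{theorem}\label{sphere}
Consider an $\Aut_0(T)$-invariant process that is $\psi$-mixing with a profile $\rho$ tending to $0$. Then $I_{S_{2n}}/|S_{2n}|$ converges to a constant $h$ in $L^1$. Under \eqref{exp} it also converges almost surely.
\end{theorem}

We fix such a process and realize it on $\Omega=E^S$. The first lemma uses only invariance.

\begin{lemma}\label{sum}
For every directed edge $e$ and every $j\ge1$,
\[\sum_{r\ge j}q^{-r}\TC\big(K_{r-j}(f)\colon f\in D_j(e)\big)<\infty.\]
\end{lemma}
\begin{pf}
Denote this total correlation by $c_r(e)$. The sets $K_{r-j}(f)$ cover $K_r(e)$ except for at most $q^j$ points. So
\[c_r(e)\le\sum_{f\in D_j(e)}H_{K_{r-j}(f)}-H_{K_r(e)}+bq^j.\]
The number $t_r:=q^{-r}(H_{K_r(e)}+H_{K_r(\bar e)})\ge0$ does not depend on $e$. The set $D_j(e)$ lies in one orbit of directed edges, and $D_j(\bar e)$ lies in the other. Hence
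\[q^{-r}\big(c_r(e)+c_r(\bar e)\big)\le t_{r-j}-t_r+bq^{j-r},\]
and the right side has bounded partial sums.
\end{pf}

Let $\mathcal H$ be the space of $\Aut_0(T)$-equivariant families $g=(g_e)$, indexed by directed edges, of real functions in $L^2(\mu)$ with mean zero. It is a Hilbert space with $\|g\|^2:=\|g_e\|_2^2+\|g_{\bar e}\|_2^2$, where $e$ is any edge. We define the non-backtracking operator on $\mathcal H$ by
\[(Pg)_e:=\frac1q\sum_{f\in D_1(e)}g_f.\]

\begin{lemma}\label{gap}
We have $\|P\|\le1$. Under \eqref{exp} we have $\|P^2\|<1$.
\end{lemma}
\begin{pf}
Put $(Jg)_e:=g_{\bar e}$ and $(Ag)_e:=d^{-1}\sum_{f^-=e^-}g_f$. Then $J$ is a self-adjoint isometry, $A$ is an orthogonal projection, and
\[P=JM,\qquad\text{where }M:=\Big(1-\frac1q\Big)A+\frac1q(2A-1).\]
As $2A-1$ is an isometry, we get $\|P\|\le1$ and
\[\|P^2\|=\|MJM\|\le1-(1-1/q)^2\big(1-\|AJA\|\big).\]
It remains to show that the self-adjoint operator $G:=AJA$ has norm less than $1$.

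The range of $A$ consists of the equivariant families $(g_x)$ indexed by vertices. On this space, $G$ is the transition operator of the simple random walk $(X_n)$ on $T$. Conditioning on one step at a time gives
\[\E q^{-\dist(X_0,X_n)/2}\le\kappa^n,\qquad\kappa:=2\sqrt q/d<1.\]
Let $g$ be a unit vector in the range of $A$ such that, for some $R$, each $g_x$ depends only on the coordinates within distance $R$ of $x$. Taking conditional expectations shows that such vectors are dense in the unit sphere of the range. Split $\langle G^ng,g\rangle$ according to whether $\dist(X_0,X_n)\ge r+2R$. By \eqref{cov} and Markov's inequality,
\[\langle G^ng,g\rangle\le C_g\big(\rho(r)+q^{r/2}\kappa^n\big)\]
for all $n$ and all large $r$. Choose $\lambda>0$ with $\rho(r)\le\e^{-\lambda r}$ for infinitely many $r$, and an even $\ell$ with $q^{1/2}\kappa^\ell\le\e^{-\lambda}$. For all large such $r$, the spectral theorem and Jensen's inequality give
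\[\|Gg\|^{\ell r}\le\langle G^{\ell r}g,g\rangle\le2C_g\e^{-\lambda r}.\]
Hence $\|Gg\|\le\e^{-\lambda/\ell}$. This bound does not depend on $g$, so $\|G\|<1$.
\end{pf}

\begin{lemma}\label{level}
For every directed edge $e$, the variables $g^r_e:=q^{-r}(I_{L_r(e)}-H_{L_r(e)})$ tend to $0$ in $L^1$ as $r\to\infty$. Under \eqref{exp} they also do so almost surely.
\end{lemma}
\begin{pf}
Let $\delta^r_e$ be the variable $q^{-r}\Delta(L_{r-1}(f)\colon f\in D_1(e))$ minus its mean. Then $g^r,\delta^r\in\mathcal H$ and $g^r=Pg^{r-1}-\delta^r$. So for $s<r$,
\begin{equation}\label{duhamel}
g^r=P^{r-s}g^s-\sum_{i=s+1}^rP^{r-i}\delta^i.
\end{equation}
Lemma \ref{sum}, the monotonicity of $\TC$ and Lemma \ref{delta} show that
\[\sum_i\max_f\|\delta^i_f\|_1<\infty,\qquad\sum_i\|\delta^i\|^2<\infty.\]
By the first bound, the $e$-component of the sum in \eqref{duhamel} is small in $L^1$ for large $s$, uniformly in $r$. For fixed $s$, the variable $(P^{r-s}g^s)_e$ is the average of $g^s_f$ over $q^{r-s}$ distinct edges $f$. By \eqref{cov}, the covariances of these variables tend to $0$ as the distance of the edges grows. So the average tends to $0$ in $L^2$. This proves the first assertion.

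Under \eqref{exp} we have $\sum_j\|P^j\|<\infty$ by Lemma \ref{gap}. Young's convolution inequality, applied to \eqref{duhamel} with $s=0$, gives $\sum_r\|g^r\|^2<\infty$. This implies almost sure convergence.
\end{pf}

\begin{pf}[Proof of Theorem \ref{sphere}]
Put $h_r:=q^{-r}H_{L_r(e)}$, where $e$ is any edge for which the points of $L_r(e)$ have even distance from $o$. By subadditivity, $h_r$ decreases to a limit $h\in[0,b]$.

Fix $k\ge1$ and an edge $e$ with $|e^-|=k$ and $|e^+|=k-1$. For $n\ge2k$ put $S_n':=S_n\cap T(e)$, so that $|S_n\setminus S_n'|=|S_n|/|S_k|$. Every $f\in D_k(e)$ points away from $o$, and $S_n'$ is the disjoint union of the sets
\[L_{n-|f^+|}(f)\subseteq K_n(f),\qquad f\in D_k(e).\]
Let $\Delta_n$ be the variable $\Delta$ of this partition. Lemmas \ref{sum} and \ref{delta} give $\sum_nq^{-n}\|\Delta_n\|_1<\infty$, so $\Delta_n/|S_n'|\to0$ almost surely. By Lemma \ref{level}, $I_{S_n'}/|S_n'|$ tends to $h$ along even $n$ in probability, and almost surely under \eqref{exp}. By \eqref{tail} and the Borel--Cantelli lemma, almost surely
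\[0\le I_{S_n}-I_{S_n'}\le b\,|S_n|/|S_k|+n\]
for all large $n$. Letting $k\to\infty$, we obtain the same modes of convergence for $I_{S_n}/|S_n|$. Uniform integrability gives convergence in $L^1$.
\end{pf}

Combined with Theorem \ref{main1}, this gives an error term under the original hypotheses of \cite{PZ25}.

\begin{corollary}
If the process is $\Aut_0(T)$-invariant and $\psi$-mixing with rate $\lambda>2\log q$, then $I_{S_{2n}}=h|S_{2n}|+O\big(\sqrt{|S_{2n}|\log n}\big)$ almost surely.
\end{corollary}
\begin{pf}
The sets $L_r(f)$ with a common vertex $f^-$ have mutual distance $2r+2$. For large $r$, the $\psi$-coefficient between one of them and any union of the others is at most $1$. So any subfamily has total correlation at most $q\log2$. Hence $h_r-h=O(q^{-r})$ and $H_{S_{2n}}=h|S_{2n}|+O(1)$. Now apply Theorem \ref{main1}(i) with $p=2$ and the Borel--Cantelli lemma.
\end{pf}

\section{Subexponential mixing and divergence along spheres}

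This section contains the proof of Theorem \ref{main2}(ii). We start with the processes that select the radii.

A \textit{spin chain} with parameter $0<\eta<1/2$ is a $\{0,1\}$-valued process $\sigma$ such that $\sigma(o)$ is uniform and the value changes across each edge independently with probability $\eta$. This is the free Ising measure, and it is $\Aut(T)$-invariant. We say that a process $\tau$ is \textit{of Ising type} if $\tau(x)$ is a fixed function of the values at $x$ of finitely many independent spin chains. The next lemma is a standard contraction estimate.

\begin{lemma}\label{ising}
For $\tau$ of Ising type there are $C,\lambda>0$ with the following property. For finite sets $U,V$ at distance $D\ge1$, the joint law of $\tau|_U$ and $\tau|_V$ has a density with respect to the product of its marginals that lies between $\exp(\pm C|U||V|\e^{-\lambda D})$.
\end{lemma}
\begin{pf}
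It suffices to treat one spin chain. Let $\pi(a,y)>0$ be the probability of the values $a$ on $U$ and $y$ on $V$, and consider
\[\chi:=\log\frac{\pi(a,y)\,\pi(a',y')}{\pi(a,y')\,\pi(a',y)}.\]
Suppose first that $a,a'$ differ only at $u$, and $y,y'$ only at $v$. If an interior vertex of the geodesic from $u$ to $v$ lies in $U\cup V$, then $\chi=0$. Otherwise, summing over the unspecified spins off the geodesic leaves an Ising chain with external fields. Along this chain, log-likelihood ratios are shifted by the field at each vertex, and are transformed at each edge by
\[t\mapsto\log\frac{(1-\eta)\e^t+\eta}{\eta\e^t+1-\eta}.\]
This map is $(1-2\eta)$-Lipschitz, and its range has length $l:=2\log\frac{1-\eta}\eta$. Hence $|\chi|\le l(1-2\eta)^{D-1}$. Changing one coordinate at a time gives $|\chi|\le l|U||V|(1-2\eta)^{D-1}$ in general. The lemma follows by exponentiating, clearing denominators and summing over $a',y'$.
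\end{pf}

We say that a geodesic line $(x_j)_{j\in\mathbb Z}$ \textit{hits} an integer valued process $\tau$ if $\tau(x)=j$ for some $j$ and some $x\sim x_j$. The iteration in the next proof is modelled on \cite{Or68,Ta15}.

\begin{lemma}\label{delay}
For every $\eps>0$ there is a process of Ising type with values in $2\N_0$ that any given line hits with probability at most $\eps$.
\end{lemma}
\begin{pf}
By invariance the line is irrelevant. Let $\tau$ be of Ising type with even values in $[0,M]$ and hitting probability $\pi>0$. Take an independent spin chain $\sigma$ and an even $L>0$, and put $\tau':=\tau+L\sigma$. For $i\in\{0,1\}$ let $A_i$ be the event that $\sigma(x_{iL})=i$ and that the shifted line $(x_{iL+j})_j$ hits $\tau$. Both events have probability $\pi/2$.

Let $Y_i$ be the set of vertices within distance $1$ of $\{x_{iL},\dots,x_{iL+M}\}$. If $\sigma$ is constant on $Y_0$ and on $Y_1$, then a hit of $\tau'$ implies $A_0\cup A_1$. Choose $\eta$, independently of $L$, so that this constancy fails with probability at most $\pi^2/16$. By Lemma \ref{ising}, the event $A_0\cap A_1$ has probability at least $\pi^2/8$ for large $L$. Then $\tau'$ has hitting probability at most $\pi-\pi^2/16$. Start with $\tau=0$ and iterate.
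\end{pf}

\head{The construction} Suppose that \eqref{exp} fails, so that $\log\rho(r)=o(r)$. Replacing $\rho(r)$ by $\min\{\rho(r),1/r\}$, we may assume that $\rho\le1$ and $\rho\to0$. Then $\psi$-mixing with profile $\rho$ implies mixing. Put
\[c:=\frac1{16d^2q^4},\qquad C_0:=4\log2+2\log d!,\]
and fix a prime $Q\ge\max\{256,dq\}$ with $\frac c2\log Q>C_0$. The state space is the field $\F$ with $Q$ elements. For $m\ge2$ put $a_m:=q^{m-2}$. At most $2^aQ^{3a/4}\le Q^{7a/8}$ elements of $\F^a$ have weight at most $3a/4$. So \eqref{GV} provides a code $\mathcal C_m\subseteq\F^{a_m}$ of dimension at least $a_m/8$ whose non-zero elements have weight greater than $3a_m/4$.

Take independent processes $\tau_1,\tau_2,\dots$ from Lemma \ref{delay}, where $\tau_k$ has hitting probability at most $2^{-k-1}c$. Independently, let each vertex choose a uniformly random ordering of its neighbours. These data form the \textit{environment}. The orderings induce a lexicographic order on every set $L_m(e)$. Let $2\le n_1<n_2<\cdots$ be even integers, to be chosen in Lemma \ref{mix}. A pair $(x,m)$ is \textit{marked} if $m=n_k+\tau_k(x)$ for some $k$.

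Let $\mathcal E(x)$ be the lexicographically ordered set of the $dq$ edges $e$ with $\dist(x,e^-)=1$ and $\dist(x,e^+)=2$. Each directed edge $e$ lies in $\mathcal E(x)$ for exactly $q$ vertices $x$, all adjacent to $e^-$. We define \textit{reserved sets} $R_m(e)\subseteq L_m(e)$ by induction on $m$, starting with $R_0(e):=\emptyset$. At stage $m\ge1$ put
\[R_m'(e):=\bigcup_{f\in D_1(e)}R_{m-1}(f).\]
Call $(x,m)$ \textit{active} if it is marked and $|R_m'(e)|\le q^m/2$ for all $e\in\mathcal E(x)$. For each $e$, assign to the active pairs $(x,m)$ with $e\in\mathcal E(x)$ pairwise disjoint \textit{blocks}
\[\Pi(x,m,e)\subseteq L_m(e)\setminus R_m'(e),\qquad|\Pi(x,m,e)|=a_m.\]
There is enough room, since $qa_m\le q^m/2$. To be definite, the vertices $x$ take the lexicographically first available points, in the order chosen by $e^-$. Let $R_m(e)$ be the union of $R_m'(e)$ and these blocks.

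For active $(x,m)$, consider the words supported on its $dq$ blocks, and read their restrictions to the blocks as $w_1,\dots,w_{dq}\in\F^{a_m}$. Let $W(x,m)$ consist of those words for which
\[w_1,\dots,w_{dq}\in\mathcal C_m,\qquad\sum_iw_i=\sum_ii\,w_i=0.\]
A non-zero word in $W(x,m)$ is non-zero on at least three blocks. The words in $W(x,m)$ supported on four given blocks form a space of dimension $2\dim\mathcal C_m\ge a_m/4$. For all other pairs put $W(x,m):=0$.

Let $W$ be the sum of all the spaces $W(x,m)$. Given the environment, let $(\alpha_s)_{s\in S}$ have law $\nu_W$. All steps commute with automorphisms, so this process is $\Aut(T)$-invariant.

\head{Supports of words} Fix $z\in S$. A block $\Pi(x,m,e)$ is \textit{outer} for $z$ if $e$ points away from $z$, and \textit{inner} otherwise. Each active pair has at most one inner block, because the sets $T(e)$ with $e\in\mathcal E(x)$ are disjoint.

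Distinct outer blocks are disjoint. Indeed, suppose that $v$ lies in outer blocks $\Pi(x,m,e)$ and $\Pi(x',m',f)$ with $m'\le m$. Both edges lie on the geodesic from $z$ to $v$, so $f\in D_{m-m'}(e)$. If $m'<m$, then $v\in R_m'(e)$, which is impossible. So $m'=m$ and $f=e$, and hence $x'=x$.

Let $O_z$ be the union of the outer blocks for $z$. The next lemma is a weighted version of the counting argument for expander codes \cite{SS96}.

\begin{lemma}\label{expand}
There is $\vartheta\in(q^{-1/2},1)$, depending only on $d$, with the following property. Let $w=\sum_{(x,m)\in\mathcal J}w^{x,m}$ be a finite sum of non-zero words $w^{x,m}\in W(x,m)$. Then for every $z\in S$,
\[\sum_{v\in O_z\cap\,\supp w}\vartheta^{\dist(z,v)}\ \ge\ \frac14\sum_{(x,m)\in\mathcal J}a_m\vartheta^{\dist(z,x)+m+2}.\]
\end{lemma}
\begin{pf}
Choose $\vartheta$ so close to $1$ that $\sum_{i\ge0}q^{2-i}(\vartheta^{-4-2i}-1)\le1/4$. Give each vertex $v$ the mass $\vartheta^{\dist(z,v)}$. Fix $(x,m)\in\mathcal J$ and put $n:=\dist(z,x)+m+2$. The blocks of $(x,m)$ lie within distance $n$ of $z$, and $w^{x,m}$ is non-zero on at least two outer blocks. So the part of its support in its outer blocks has mass at least $\frac32a_m\vartheta^n$.

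Suppose that $\Pi(x,m,e)$ is inner. For $v\in L_m(e)$, let $i$ be the length of the common part of the geodesics from $e^+$ to $v$ and to $z$. Then $\dist(z,v)=n-4-2i$, and a given $i$ occurs for at most $q^{m-i}=a_mq^{2-i}$ points. So the inner block has mass at most
\[\vartheta^n\Big(a_m+\sum_{i\ge0}a_mq^{2-i}(\vartheta^{-4-2i}-1)\Big)\le\tfrac54a_m\vartheta^n.\]

Outer blocks are disjoint. Hence a point of $\supp w^{x,m}$ in an outer block of $(x,m)$ belongs to $\supp w$, unless it lies in the inner block of a member of $\mathcal J$. Summing over $\mathcal J$ and subtracting the masses of the inner blocks gives the claim.
\end{pf}

\begin{lemma}\label{mix}
If $(n_k)$ grows fast enough, the process is $\psi$-mixing with profile $\rho$.
\end{lemma}
\begin{pf}
Let $C_k,\lambda_k$ be the constants of Lemma \ref{ising} for $\tau_k$, and put
\[r(D):=\left\lceil\frac{\log(8q^4/\rho(D))}{\log(1/\vartheta)}\right\rceil.\]
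Both $r(D)$ and $\log\rho(D)$ are $o(D)$. So there are integers $N_k$ such that for $D\ge N_k$,
\begin{equation}\label{choice}
D>6r(D),\qquad C_k|B_{3r(D)}|^2\e^{-\lambda_k(D-6r(D))}\le2^{-k-1}\rho(D).
\end{equation}
We require $n_k>r(N_k)$. Since $r(\cdot)$ is non-decreasing, \eqref{choice} then holds whenever $n_k\le r(D)$.

Let $U,V$ be at distance $D\ge1$ with $t:=|U||V|\rho(D)\le1$, and put $r:=r(D)$. A non-zero word $w\in W_{U\cup V}$ has weight at most $2|U||V|\le2/\rho(D)$. Write it as in Lemma \ref{expand}, and apply the lemma with $z=x$ for some $(x,m)\in\mathcal J$. As $q\vartheta>1/\vartheta$, we get
\[\frac2{\rho(D)}\,\vartheta^{\dist(x,\supp w)}\ge\frac{(q\vartheta)^{m+2}}{4q^4}\ge\frac{\vartheta^{-m-2}}{4q^4}.\]
Therefore
\begin{equation}\label{local}
\dist(x,\supp w)+m+2\le r\qquad\text{for all }(x,m)\in\mathcal J.
\end{equation}
If $r<n_1$, it follows that $W_{U\cup V}=0$ in every environment, so $\psi(U,V)=0$. Otherwise $D>6r$. By \eqref{local}, each summand $w^{x,m}$ is supported within distance $r$ of $U$ or within distance $r$ of $V$. These two neighbourhoods are disjoint, so $W_{U\cup V}=W_U\oplus W_V$. Thus $\alpha_U$ and $\alpha_V$ are independent given the environment.

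By induction on $m$, the set $R_m(e)$ and the blocks $\Pi(\cdot,m,e)$ are determined by the orderings and the marks $(y,m')$, $m'\le m$, at vertices $y$ within distance $3m$ of $e^-$. So $W(x,m)$ is determined by such data within distance $3m+1$ of $x$. Let $U^+,V^+$ be the $3r$-neighbourhoods of $U,V$. By \eqref{local}, the space $W_U$, and with it the conditional law of $\alpha_U$, depends only on the orderings in $U^+$ and on the restrictions $\tau_k|_{U^+}$ with $n_k\le r$. The same holds for $V$.

The orderings in $U^+$ and in $V^+$ are independent, and the $\tau_k$ are independent of them and of each other. We integrate the product of the two conditional probabilities over the environment. Lemma \ref{ising} and \eqref{choice} give
\[\left|\log\frac{\mu(\alpha_U=a,\ \alpha_V=a')}{\mu(\alpha_U=a)\,\mu(\alpha_V=a')}\right|\le\sum_{k\colon n_k\le r}C_k|U^+||V^+|\e^{-\lambda_k(D-6r)}\le\frac t2.\]
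Hence $\psi(U,V)\le\e^{t/2}-1\le t$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{main2}(ii)]
Choose $(n_k)$ as in Lemma \ref{mix}. By Theorem \ref{sphere}, $I_{S_{2n}}/|S_{2n}|$ tends to a constant $h$ in $L^1$, and hence almost surely along a subsequence. By the choice of $Q$, it suffices to prove that
\begin{equation}\label{goal}
h\ge\Big(1-\frac c2\Big)\log Q\qquad\text{and}\qquad\liminf_{n\to\infty}\frac{I_{S_{2n}}}{|S_{2n}|}\le(1-c)\log Q+C_0\quad\text{a.s.}
\end{equation}

By Lemma \ref{expand}, the support of every non-zero word of $W$ meets $O_o$. So, given the environment, the process is uniform on $S_n\setminus O_o$. This gives $H_{S_n}\ge\E|S_n\setminus O_o|\cdot\log Q$. Fix $v\in S_n$ and a line $(y_i)$ with $y_0=v$ and $y_n=o$. Suppose that $v$ lies in a block $\Pi(x,m,e)$ that is outer for $o$. Then $x\sim e^-=y_{m+1}$, and $m=n_k+\tau_k(x)$ for some $k$. So the line $(y_{n_k+1+j})_j$ hits $\tau_k$. Hence $v\in O_o$ has probability at most $\sum_k2^{-k-1}c=c/2$. This proves the first half of \eqref{goal}.

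For the second half, let $u_n$ be the sum of $a_m$ over all active pairs $(x,m)$ with $|x|+m+2=n$. Each such pair has at least $q^2\ge4$ blocks $\Pi(x,m,e)$ with $|e^+|=|x|+2$. These blocks are outer for $o$ and lie in $S_n$. Take the words of $W(x,m)$ supported on them, and let $W^n\subseteq W_{S_n}$ be the sum of the resulting spaces over all such pairs. Since outer blocks are disjoint, $\dim W^n\ge u_n/4$.

Suppose that $(o,m)$ is marked. If it is active, then $u_{m+2}\ge q^{m-2}$. If not, then $|R_m'(e)|>q^m/2$ for some $e\in\mathcal E(o)$. This set is a union of blocks $\Pi(x,m',f)$ with $f\in D_{m-m'}(e)$. For these we have $|f^-|=m-m'+1$ and $x\sim f^-$, so $|x|+m'+2\in\{m+2,m+4\}$. Each active pair has $dq$ blocks, so $dq(u_{m+2}+u_{m+4})\ge q^m/2$. In both cases some $n\in\{m+2,m+4\}$ satisfies
\[\dim W^n\ge\frac{q^m}{16dq}\ge c|S_n|.\]
The pair $(o,n_k+\tau_k(o))$ is marked for every $k$. So in every environment, $\dim W^n\ge c|S_n|$ holds for infinitely many even $n$.

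It remains to account for the fact that the environment is not observed. Consider the edges $e$ that point away from $o$ and satisfy $L_m(e)\subseteq S_n$. Every neighbour $x$ of $e^-$ has $|x|+m\le n$. By induction on $m$, the blocks $\Pi(\cdot,m,e)$ are determined by the orderings in $B_n$ and by the set of active pairs with $|x|+m\le n$. The same then holds for $W^n$. There are $\sum_{i\le n}|B_i|\le4|S_n|$ pairs with $|x|+m\le n$, so $W^n$ has at most $\e^{C_0|S_n|}$ possible values.

Let $\mathcal A_n\subseteq\F^{S_n}$ be the union of the annihilators of those possible values that have dimension at least $c|S_n|$. This is a deterministic set with
\[\log|\mathcal A_n|\le\big((1-c)\log Q+C_0\big)|S_n|.\]
Almost surely, $\alpha_{S_n}\in\mathcal A_n$ for infinitely many even $n$. On the other hand,
\[\mu\big(\alpha_{S_n}\in\mathcal A_n,\ I_{S_n}>\log|\mathcal A_n|+n\big)\le\e^{-n}.\]
The Borel--Cantelli lemma now gives the second half of \eqref{goal}.
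\end{pf}

\end{document}
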